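\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lagrangian multiforms, conservation laws and Gibbons--Tsarev equations: general results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove general versions of two observations of Ferapontov and Vermeeren. (a)~A determined PDE system constrained by the characteristic of a conservation law is involutive whenever the joint characteristic variety has codimension at least two. (b)~In any dimension, the Gibbons--Tsarev equations of an integrable system with a rational isospectral Lax representation in vector fields reduce, up to linear equations, to the Euler--Lagrange equations of a Lagrangian multiform from one of three series, $\fgl_N$, $\fsl_N$, $\fsp_N$. If the dispersion relation is a quadric of rank four, no Lax representation needs to be assumed.
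\end{abstract}

\tableofcontents

\section{Lagrangian multiforms: setting and results}

A Lagrangian multiform is a differential form $\cL$ on the space of independent variables, with coefficients depending on some fields and their derivatives. Its integral is required to be critical on every submanifold of the appropriate dimension \cite{LN,SV}. The resulting equations are overdetermined, so their compatibility has to be proved.

\subsection{Variational equations}

We use the following criterion \cite{SV,SNC23}. A field is critical on all submanifolds if and only if
\begin{equation}\label{EL}
\delta\,\d\cL=0
\end{equation}
along it, that is, all partial derivatives of the coefficients of $\d\cL$ with respect to the fields and their derivatives vanish. We call \eqref{EL} the \emph{multiform Euler--Lagrange equations}. They hold, in particular, wherever $\d\cL$ has a double zero.

For example, hydrodynamic reductions of the second heavenly equation are described by the Gibbons--Tsarev system
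\begin{equation}\label{heav}
\mu^i_j=\frac{(\mu^j-\mu^i)^2}{c^j-c^i}\,w_j,\qquad
w_{ij}=2\,\frac{\mu^j-\mu^i}{c^j-c^i}\,w_iw_j,\qquad i\ne j,
\end{equation}
where $c^i=c^i(R^i)$, and subscripts on $w$ and $\mu^i$ denote derivatives in $R^1,\dots,R^n$. Ferapontov and Vermeeren \cite{FV} found Lagrangian 2-forms for \eqref{heav}. They also identified \eqref{heav} as a subsystem of the Gibbons--Tsarev equations of two other heavenly equations.

\subsection{Two questions}

The examples of \cite{FV} led its authors to the two questions treated here.

\begin{itemize}
\item Let $\cL$ be a conservation law of $F=0$ with characteristic $S$. Under what conditions is $F=S=0$ involutive? Theorem~\ref{thm-inv} shows that a condition on the principal symbols suffices, for any order and any numbers of variables. Integrability of $F=0$ plays no role. For a scalar equation with irreducible symbol, it is enough that the reduced constraint can be solved for a highest derivative.

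\item Do the Gibbons--Tsarev equations of linearly degenerate integrable systems always come from Lagrangian multiforms? Theorem~\ref{thm-main} gives a positive answer, with linear degeneracy understood in terms of a Lax representation as in \cite{BP}. It also lists the multiforms that occur. System \eqref{heav} is the case $\fsl_2$. Theorem~\ref{thm-four} removes the Lax hypothesis for dispersion relations that are quadrics of rank four, a class containing all three examples of \cite{FV}.
\end{itemize}

The closest earlier results are the following. Kruglikov \cite{K} proved that an equation is compatible with the constraint given by a \emph{symmetry}, under conditions on the characteristic variety. We adapt the syzygy approach of \cite{K,KL} to cosymmetries. For evolution equations, the invariance of the set of critical points of a conserved functional is classical \cite{Lax}. The 2-forms of Section~\ref{sec-chiral} are rank-one cases of the Zakharov--Mikhailov Lagrangian \cite{ZM}, whose multiform extension, for constant poles, is due to Sleigh, Nijhoff and Caudrelier \cite{SNC19}; see also \cite{CSV}. What is new here is that they govern Gibbons--Tsarev equations in general. In three dimensions the linearly degenerate Gibbons--Tsarev equations are linearisable \cite{OS}. For particular classes in four dimensions, hydrodynamic integrability was related to Lax pairs in \cite{DF,DFKN}.

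All considerations are local. Functions are analytic in Section~\ref{sec-cl} and holomorphic in Section~\ref{sec-gt}. Repeated indices are not summed.

\section{Lagrangian multiforms and characteristics of conservation laws}\label{sec-cl}

Let $u$ be an $m$-component function of $x^1,\dots,x^d$. Let $F$ and $S$ be $m$-component differential functions of orders $k\ge1$ and $l\ge1$. Their principal symbols at a given jet are the $m\times m$ matrices
\[
f(\xi)=\sum_{|\sigma|=k}\frac{\p F}{\p u_\sigma}\,\xi^\sigma,\qquad
g(\xi)=\sum_{|\sigma|=l}\frac{\p S}{\p u_\sigma}\,\xi^\sigma .
\]
We write $D$ for total derivatives. The function $S$ is a \emph{cosymmetry} if
\begin{equation}\label{cosym}
\sum_{|\sigma|\le k}(-D)^\sigma\Big(\Big(\frac{\p F}{\p u_\sigma}\Big)^{T}S\Big)=0
\end{equation}
on all formal solutions of $F=0$. If a $(d-1)$-form satisfies
\begin{equation}\label{cl}
\d\cL=(S\cdot F)\,\d x^1\wedge\dots\wedge\d x^d,
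\end{equation}
then the Euler operator annihilates $S\cdot F$, which gives \eqref{cosym}.

For $\nu\ge\nu_0=\max(k,l)$, let $\cE_\nu$ be the set of $\nu$-jets such that $D^\sigma F=0$ for $|\sigma|\le\nu-k$ and $D^\tau S=0$ for $|\tau|\le\nu-l$. We call a point of $\cE_{\nu_0}$ \emph{regular} if $\det f\not\equiv0$ and the $2m\times m$ matrix $\binom fg$ has rank $m$ outside a subvariety of codimension at least two in $\C^d$. This is an open condition. As in \cite{FV}, involutive means formally integrable.

\subsection{Determined systems}

\begin{theorem}\label{thm-inv}
Let $S$ be a cosymmetry of $F=0$. Near a regular point, the system $F=S=0$ is involutive. More precisely, $\cE_{\nu_0}$ is a manifold, and $\cE_{\nu+1}\to\cE_\nu$ is an affine bundle whose rank is the coefficient of $t^{\nu+1}$ in
\begin{equation}\label{hilb}
m\,(1-t^k)(1-t^l)(1-t)^{-d}.
\end{equation}
Thus the general solution depends on $mkl$ functions of $d-2$ variables. If \eqref{cl} holds, then near that point the multiform Euler--Lagrange equations of $\cL$ are equivalent to $F=S=0$.
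\end{theorem}

An analytic formally integrable system has an analytic solution through each of its jets \cite{G}, so the theorem produces actual solutions. The proof rests on the following lemma.

\begin{lemma}\label{lem-syz}
At a regular point, $f^Tg=hf$ for some polynomial matrix $h$. Every relation $af+bg=0$ with polynomial rows $a,b$ has the form $(a,b)=e\,(-h,f^T)$ for a unique polynomial row $e$.
\end{lemma}

\begin{proof}
Increments $\varphi$ of the derivatives of order $\nu$ are dual to rows of homogeneous polynomials of degree $\nu$. Since $\det f\not\equiv0$, the rows of $f$ satisfy no polynomial relation. Hence the prolongations of $F=0$ can be solved order by order, and any finite jet satisfying them extends to a formal solution of $F=0$.

Extend the regular point in this way. Change its derivatives of order $k+l$ by any $\varphi$ annihilated by the rows of $\xi^\sigma f$, $|\sigma|=l$, and adjust the higher derivatives to get another formal solution. The left side of \eqref{cosym} is a combination of terms $D^\rho(\p F/\p u_\sigma)^T\,D^\tau S$ with $|\rho|+|\tau|\le k$.
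\begin{itemize}
\item If $|\rho|\ge l$, then $|\tau|\le k-l$, and $D^\tau S$ vanishes on $\cE_{\nu_0}$.
\item If $|\rho|<l$ and $|\tau|<k$, the term has order less than $k+l$ and does not change.
\item The terms with $|\tau|=k$ together change by $(-1)^k\langle f^Tg,\varphi\rangle$.
\end{itemize}
So the rows of $f^Tg$ annihilate every such $\varphi$, which means that $f^Tg=hf$.

Near a point $\xi$ where $\binom fg$ has rank $m$, complete it by $m$ constant columns to an invertible matrix $G$. The last $m$ rows $(h_0,f_0)$ of $G^{-1}$ form a basis of the holomorphic relations. By Jacobi's identity for complementary minors, $\det f_0=\det f/\det G$. Writing $(-h,f^T)=C\,(h_0,f_0)$, we find $\det C=\det G\ne0$. Hence the rows of $(-h,f^T)$ are also a basis. The rational row $e=b\,(f^T)^{-1}$ therefore satisfies $(a,b)=e\,(-h,f^T)$ and is holomorphic outside codimension two. It is thus a polynomial.
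\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inv}]
Extend a point of $\cE_\nu$ to a formal solution of $F=0$. To reach $\cE_{\nu+1}$, we need an increment $\varphi$ of order $\nu+1$ with
\[
\langle\xi^\sigma f,\varphi\rangle=0,\qquad \langle\xi^\tau g,\varphi\rangle=-D^\tau S,\qquad |\sigma|+k=|\tau|+l=\nu+1 .
\]
This linear system is solvable if and only if $b(D)S=0$ at the chosen jet for every homogeneous relation $af+bg=0$ of degree $\nu+1$. By Lemma~\ref{lem-syz}, $b=ef^T$ with $e$ of degree $\nu+1-k-l$. Apply the constant coefficient operator $e(D)$ to \eqref{cosym} and evaluate at the jet. All $D^\tau S$ with $|\tau|\le\nu-l$ vanish there, and what remains is $(-1)^kb(D)S=0$. So $\cE_{\nu+1}\to\cE_\nu$ is onto.

The rows of $f$ and $g$ have degrees $k$ and $l$, and their relations form a free module on $m$ generators of degree $k+l$. This gives \eqref{hilb}. Since $\nu_0<k+l$, there are no relations of degree at most $\nu_0$. The equations defining $\cE_{\nu_0}$ therefore have independent vertical differentials. In particular, the $2m$ components of $\delta F$ and $\delta S$ are independent near the regular point. Equation \eqref{EL} reads $S\cdot\delta F+F\cdot\delta S=0$, so it is equivalent to $F=S=0$.
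\end{proof}

\subsection{Scalar equations}

Let $m=1$, and choose coordinates in which $F=0$ can be solved for $\p^ku/\p(x^d)^k$. Eliminating this derivative and its derivatives from $S$ changes neither \eqref{cosym} nor the solutions of $F=S=0$. Call the result \emph{reduced}.

\begin{corollary}
Let $F=0$ be a scalar equation whose symbol is irreducible over $\C$, and let $S$ be a reduced cosymmetry of positive order. Then $F=S=0$ is involutive near every point of $\cE_{\nu_0}$ where $g\ne0$.
\end{corollary}

\begin{proof}
The degree of $g$ in $\xi_d$ is less than that of $f$. So $f$ does not divide $g$, and the two are coprime.
\end{proof}

This covers every second-order equation whose symbol has rank at least three. For the Veronese web and Mikhalev equations with the third-order characteristics of \cite{FV}, one obtains six functions of one variable without computing any Mayer bracket.

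\begin{remark}
The condition on the symbols cannot be dropped. For $F=u_{xy}-u$ and $S=u_x$ we have $2FS=D_y(u_x^2)-D_x(u^2)$. Here $u_y$ is free on $\cE_2$ but vanishes on $\cE_3$.
\end{remark}

\section{Lagrangian multiforms and hydrodynamic reductions}\label{sec-gt}

Consider a quasilinear system, with matrices that need not be square,
\begin{equation}\label{sys}
\sum_{\alpha=1}^dV^\alpha(u)\,u_{x^\alpha}=0,\qquad u\in M\subset\C^m .
\end{equation}
A \emph{wave} is a triple $z=(u,[\xi],v)$, where $\xi\neq0$ is a covector defined up to scale, $v\ne0$, and $\sum\xi_\alpha V^\alpha(u)v=0$. We fix one branch of waves. By this we mean a connected manifold $Z$ of waves, stable under scaling of $v$, such that $Z\to M$ is a submersion whose fibres $Z_u$ are irreducible algebraic varieties. \emph{Generic} means outside a nowhere dense analytic subset.

An $n$-component \emph{hydrodynamic reduction} consists of $u(R)$ and $\xi^i(R)$, $R=(R^1,\dots,R^n)$, such that
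\begin{equation}\label{GT}
z_i:=(u,[\xi^i],\p_iu)\in Z,\qquad \p_j\xi^i\in\C\xi^i+\C\xi^j\quad(i\ne j),
\end{equation}
where $\p_i=\p/\p R^i$. These are the Gibbons--Tsarev equations. The components of $\xi^i$ are the characteristic speeds of the commuting systems $\d R^i\wedge\xi^i=0$. On the $R^i$-axis, $z_i$ restricts to a \emph{simple wave}, that is, a curve in $Z$ with $\d u/\d t=v$. We use the integrability test of \cite{FK} in the form in which it is verified, as involutivity of \eqref{GT}.

\begin{definition}
The system is \emph{integrable} if, for every $n$, any $n$ simple waves whose initial points form a generic tuple over a common point of $M$ are the axis data of a unique reduction. Such reductions are called generic.
\end{definition}

\subsection{Rank-one chiral system}\label{sec-chiral}

Let $\fg$ be $\fgl_N$ ($N\ge1$), $\fsl_N$ ($N\ge2$) or $\fsp_N$ ($N\ge4$ even), and let $\cO$ be the set of rank-one matrices in $\fg$. Write them as $A=pq$, with $p$ a column and $q$ a row. The fields will be $n$ pairs $(p_i,q_i)$ of the following kind:
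\begin{itemize}
\item for $\fgl_N$, any nonzero $p$ and $q$;
\item for $\fsl_N$, such pairs with $qp=0$, modulo $(p,q)\sim(tp,q/t)$;
\item for $\fsp_N$, such pairs with $q=p^TJ$, where $J$ is the standard symplectic matrix.
\end{itemize}
Given functions $c^i(R^i)$ with distinct values, set
\begin{equation}\label{L}
\cL_\fg=\sum_{i<j}\Big(q_i\,\p_jp_i-q_j\,\p_ip_j-\frac{(q_ip_j)(q_jp_i)}{c^i-c^j}\Big)\,\d R^i\wedge\d R^j .
\end{equation}
The corresponding \emph{chiral system} is
\begin{equation}\label{chiral}
\p_jA_i=\frac{[A_j,A_i]}{c^i-c^j},\qquad A_i\in\cO,\quad i\ne j .
\end{equation}
It says that the operators $\p_j-A_j/(\lambda-c^j)$ commute. Using those with $j\neq i$ at $\lambda=c^i$, we can transport a factorisation $A_i=p_iq_i$ away from the $R^i$-axis. So \eqref{chiral} is equivalent, for a suitable factorisation, to
\begin{equation}\label{pq}
\p_jq_i=B_{ij}q_j,\qquad \p_jp_i=B_{ji}p_j,\qquad B_{ij}=\frac{q_ip_j}{c^j-c^i}.
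\end{equation}

\begin{proposition}\label{prop-L}
For $n\ge3$, the multiform Euler--Lagrange equations of $\cL_\fg$ are \eqref{pq}, read modulo rescaling in the case $\fsl_N$. The form $\d\cL_\fg$ has a double zero on them. They have a unique solution with $(p_i,q_i)$ prescribed on the $R^i$-axis for each $i$.
\end{proposition}

The calculation is given in Appendix~\ref{app-L}. For $\fgl_1$, equations \eqref{pq} are solved by quadratures, since $\p_j\log q_i=A_j/(c^j-c^i)$ and $A_j$ depends on $R^j$ only. For $\fsl_2$ they are \eqref{heav}; see Appendix~\ref{app-2}.

\subsection{Linearly degenerate systems}

Bogdanov and Pavlov \cite{BP} call a system linearly degenerate if it has a Lax representation by vector fields containing no derivative in the spectral parameter $\lambda$. Let $E_\lambda(u)$ be the annihilator of these vector fields. For a section $s$ of $E_\lambda$, the Frobenius condition on a simple wave solution reads $\xi\wedge\p_vs\equiv0$ modulo $E_\lambda$. This is condition (L1) below. Condition (L2) says that $\lambda$ is a nondegenerate parameter on the dispersion variety. It may be achieved by removing a subvariety from $Z$.

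\begin{definition}
The system is \emph{linearly degenerate} if there are $r$-dimensional spaces of covectors $E_\lambda(u)$, holomorphic in $(\lambda,u)\in\mathbb P^1\times M$, with the following properties.
\begin{itemize}
\item[(L1)] For every wave and every local section $s$, we have $\p_vs\in E_\lambda+\C\xi$ whenever $\xi\notin E_\lambda$.
\item[(L2)] The covector $\xi$ of a wave lies in $E_\lambda(u)$ for exactly one $\lambda=c(z)\ne\infty$. The map $(u,c):Z\to M\times\C$ is a submersion with irreducible fibres $Z_{u,c}$. For a section with $s(c)=\xi$, the space $\Pi_z=E_c+\C\,\p_\lambda s(c)$ has dimension $r+1$. Finally, $\xi(z')\notin\Pi_z$ for generic $z,z'\in Z_u$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm-main}
An integrable linearly degenerate system has a type $\fg$, which is either trivial or one of $\fgl_N$, $\fsl_N$, $\fsp_N$ with $N\le r$, such that the following holds for generic reductions through a generic point $u_0$.
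\begin{itemize}
\item[(a)] One can adjoin to \eqref{GT} finitely many potentials $\Omega$, with $\p_i\Omega$ a function of $z_i$ and $\Omega$, so that $c^i=c(z_i)$ and certain matrices $A_i=A(z_i,\Omega)$ solve the Euler--Lagrange equations \eqref{chiral} of $\cL_\fg$.
\item[(b)] Every solution of \eqref{chiral}, for arbitrary functions $c^i(R^i)$, arises in this way, provided that its initial values lie in a dense open subset of $(\C\times\cO)^n$.
\item[(c)] Given this solution and the axis data, the covectors $\xi^i(R)$ and the spaces $E_\lambda(u(R))$ are found from linear equations and quadratures. So is $u(R)$, if $u$ is determined by $E(u)$.
\end{itemize}
For the trivial type there are no $A_i$, and (c) alone solves the problem.
\end{theorem}

We first attach a connection to each wave. By (L2), the class of $\xi$ modulo $E_\lambda$ vanishes only at $\lambda=c$, and to first order. By (L1), there is therefore a unique linear form $a_z$ on $E_\lambda$ such that
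\begin{equation}\label{nabla}
\nabla_zs:=\p_vs-a_z(s)\,\xi\ \in E_\lambda .
\end{equation}
It is holomorphic on $\mathbb P^1$ apart from at most a simple pole at $c$. So $\nabla_z$ is a covariant derivative along $v$. Its residue $\rho_z\in\operatorname{End}E_c$ has image in $\C\xi$. On a reduction we write $\nabla_i$, $a_i$, $\rho_i$ for the objects attached to $z_i$.

\begin{lemma}\label{lem-flat}
On a generic reduction, $c^i$ depends on $R^i$ only and the $\nabla_i$ commute. For $j\ne i$, the line $\C\xi^i$ and the residue $\rho_i$ are $\nabla_j$-parallel at $\lambda=c^i$.
\end{lemma}

\begin{proof}
Write $\xi^i=s(c^i(R),R)$ for a section $s$. Then, at $\lambda=c^i$,
\[
\p_j\xi^i=(\p_jc^i)\,\p_\lambda s+\nabla_js+a_j(s)\,\xi^j .
\]
The left side lies in $\C\xi^i+\C\xi^j$, and $\p_\lambda s$, $\xi^j$ are independent modulo $E_{c^i}$. Hence $\p_jc^i=0$ and $\nabla_j\xi^i\in\C\xi^i$.

For any section $s$, equations \eqref{nabla} and \eqref{GT} give $\p_j\p_is\equiv\nabla_j\nabla_is$ modulo $\xi^i,\xi^j$. So $[\nabla_i,\nabla_j]s$ lies in $E_\lambda\cap(\C\xi^i+\C\xi^j)$. Since $\xi^j\notin\Pi_{z_i}$, this intersection is zero for $\lambda$ in a punctured neighbourhood of $c^i$. By analyticity, $[\nabla_i,\nabla_j]=0$ for all $\lambda$. The residue of this identity at $c^i$ says that $\rho_i$ is parallel.
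\end{proof}

Let $\mathfrak a_\lambda(u)$ be the linear span of the $\rho_z$ with $z\in Z_{u,\lambda}$. Let $E''\subset E_\lambda$ be the span of their images, let $E'\subset E''$ be their common kernel in $E''$, and put $W=E''/E'$. Near a generic $(u,\lambda)$ all these are holomorphic bundles. For fixed $u$ they depend rationally on $\lambda$, because $c(z)$ and $\rho_z$ are rational on $Z_u$. Let $N=\dim W$. The type is called trivial if $N=0$.

We shall use Cartan's theorem on algebras of infinite type \cite{GQS}, in the following form: an irreducible complex Lie subalgebra of $\fgl(W)$ containing an element of rank one is $\fgl(W)$, $\fsl(W)$, $\fsp(W)$ or $\mathfrak{csp}(W)$.

\begin{lemma}\label{lem-type}
The bundles $\mathfrak a$, $E'$, $E''$ are preserved by every $\nabla_z$. If $N>0$, then at generic $(u,\lambda)$ the image of $\mathfrak a$ in $\operatorname{End}W$ is one of the algebras $\fg$ of Section~\ref{sec-chiral}, and the residues induce a Zariski dense set of its rank-one elements.
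\end{lemma}

\begin{proof}
Choose a local frame of $E$. Let $U_{z'}(\lambda)$ be the matrix of $\nabla_{z'}$, and identify residues with their matrices. Let $z\in Z_{u,\lambda}$ and $z'\in Z_u$ be generic. Apply Lemma~\ref{lem-flat} to a two-component reduction starting at $(z,z')$. It shows that the vector
\begin{equation}\label{tangent}
\big(v(z'),\ 0,\ [U_{z'}(\lambda),\rho_z]\big)
\end{equation}
lies in the image of the differential, at $z$, of the map $z\mapsto(u,c(z),\rho_z)$. Generic residues span $\mathfrak a$, so $\nabla_{z'}$ preserves $\mathfrak a$, and hence $E'$ and $E''$. By continuity this holds for all $z'$.

Now multiply \eqref{tangent} by $\lambda-c(z')$ and let $z'$ tend to any point of $Z_{u,\lambda}$. The limit $(0,0,[\rho_{z'},\rho_z])$ lies in the same image. Let $C$ be the closure of $\{\rho_z:z\in Z_{u,\lambda}\}$, an irreducible algebraic cone. We have shown that the linear vector field $\operatorname{ad}\rho_{z'}$ is tangent to $C$ at generic points, so its flow preserves $C$. Let $\bar C$ be the closure of the image of $C$ in $\operatorname{End}W$, and let $\fg$ be the Lie algebra it generates. Then $\bar C$ is invariant under the connected group of $\fg$.

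By irreducibility of $Z_{u,\lambda}$, a generic residue neither annihilates $E''$ nor has image in $E'$. It thus induces an operator of rank one on $W$. Suppose $W_1\subset W$ is invariant. Each such operator annihilates $W_1$ or has its image in $W_1$. Both conditions are closed, so one of them holds for all generic $z\in Z_{u,\lambda}$. By the definition of $E'$ and $E''$, this gives $W_1=0$ or $W_1=W$. So Cartan's theorem applies.

For $N\ge4$, every rank-one element $X$ of $\mathfrak{csp}_N$ lies in $\fsp_N$, since $X^TJ+JX$ is a multiple of $J$ of rank at most two. Hence $\fg$ is in our list. In $\fsl_N$ and $\fsp_N$ the rank-one elements form a single orbit. If $\fg=\fgl_N$, then $\bar C$ contains an element of nonzero trace, and the multiples of its conjugates are dense among rank-one matrices. In each case $\bar C$ is the closure of $\cO$, and it spans $\fg$.
\end{proof}

In the case $\fsp_N$, the image of $\mathfrak a$ determines a symplectic form on $W$ up to a factor, and this conformal class is parallel. Call a frame of $E_\lambda$ \emph{adapted} if it respects the flag $E'\subset E''\subset E_\lambda$ and, in the case $\fsp_N$, induces a conformally symplectic basis of $W$. Adapted frames differ by elements of a fixed complex matrix group $\mathcal G$, and parallel transport preserves them. We write frames as $r\times d$ matrices.

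At $u_0$, choose an adapted frame over the field $\C(\lambda)$ and multiply it by a common denominator. This gives a polynomial matrix $\Omega_0(\lambda)$, of degree $K$ say, which is an adapted frame for all but finitely many $\lambda$.

\begin{lemma}\label{lem-frame}
On a generic reduction with $u(0)=u_0$ there is a matrix $\Omega(\lambda,R)$, polynomial of degree at most $K$ in $\lambda$, with rows in $E_\lambda(u(R))$ and $\Omega(\lambda,0)=\Omega_0(\lambda)$. It is an adapted frame near each $c^i$, and
\begin{equation}\label{frame}
\nabla_i\Omega=\frac{\hat A_i}{\lambda-c^i}\,\Omega ,
\end{equation}
where $\hat A_i$ is the matrix of $\rho_i$ in the frame $\Omega(c^i)$.
\end{lemma}

\begin{proof}
Let $D$ be a union of small disjoint discs centred at the points $c^i(0)$. Choose an adapted frame $G(\lambda,u)$, holomorphic near $\bar D\times\{u_0\}$, with $G(\lambda,u_0)=\Omega_0(\lambda)$.

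For $\lambda\in\mathbb P^1\setminus D$ and small $R$, the connection is flat and has no poles. Let $e(\lambda,R)$ be the parallel transport of $\Omega_0(\lambda)$. It is holomorphic outside $D$ and is $O(\lambda^K)$ at infinity. On $\p D$ we have $e=\gamma G$, where $\gamma$ takes values in $\mathcal G$ and equals $I$ at $R=0$.

A function on $\p D$ with absolutely convergent Fourier series splits uniquely into a part holomorphic in $D$ and a part holomorphic outside $D$ and vanishing at infinity. The inverse function theorem therefore gives the Birkhoff factorisation
\[
\gamma=\Phi_-^{-1}\Phi_+,\qquad \Phi_-(\infty)=I .
\]
Here $\Phi_+$ and $\Phi_-$ are $\mathcal G$-valued, are holomorphic inside and outside $D$ respectively, and depend holomorphically on $\gamma$.

Put $\Omega=\Phi_+G$ in $D$ and $\Omega=\Phi_-e$ outside. This matrix is entire and $O(\lambda^K)$, hence polynomial. Outside $D$ we have $\nabla_i\Omega=(\p_i\Phi_-)\Phi_-^{-1}\Omega$. Inside $D$, the matrix of $\nabla_i$ in the frame $\Omega$ has only a simple pole at $c^i$, with residue $\hat A_i$. The two matrices agree on $\p D$, and the first vanishes at infinity. Liouville's theorem gives \eqref{frame}.
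\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(a) By \eqref{nabla} and \eqref{frame}, $\p_i\Omega$ is a function of $z_i$ and $\Omega$. The coefficients of $\Omega$ are the required potentials. Since the $\nabla_i$ commute, the $r\times r$ matrices $\hat A_i$ satisfy the differential equations \eqref{chiral}.

Write $\xi^i=\hat q_i\,\Omega(c^i)$ and $\hat A_i=\hat p_i\hat q_i$. By Lemma~\ref{lem-flat}, we may scale $\xi^i$ so that $\nabla_j\xi^i=0$ for $j\ne i$. Then
\begin{equation}\label{hat}
\p_j\hat q_i=B_{ij}\hat q_j,\qquad\p_j\hat p_i=B_{ji}\hat p_j,\qquad B_{ij}=\frac{\hat q_i\hat p_j}{c^j-c^i}.
\end{equation}
If all residues vanish, then $\hat p_i=0$. Otherwise $\xi^i\in E''$, and in the blocks given by $E'$, $W$, $E/E''$ we have $\hat q_i=(*,q_i,0)$ and $\hat p_i^{\,T}=(0,p_i^T,*)$. Therefore $\hat q_i\hat p_j=q_ip_j$. So the matrices $A_i=p_iq_i$, which lie in $\cO$ by Lemma~\ref{lem-type}, solve \eqref{chiral}. For the trivial type, $B_{ij}=0$.

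(b) Let $\pi$ send a wave $z$ to $(u,c(z),A)\in M\times\C\times\cO$, where $A$ is the $W$-block of $\rho_z$ in the frame $G$. Over $u_0$ this frame is $\Omega_0$. By (L2) and Lemma~\ref{lem-type}, $\pi$ is a submersion at generic points, and the image of $Z_{u_0}$ is dense in $\C\times\cO$. So initial values in a dense open subset of $(\C\times\cO)^n$ lift to a generic tuple $z_i(0)\in Z_{u_0}$, with a local right inverse $\sigma_i$ of $\pi$ through each $z_i(0)$.

Take a solution of \eqref{chiral} with such initial values. Let $c^i(t)$, $A_i(t)$ be its data on the $R^i$-axis. For $u(t)$ and a $\mathcal G$-valued function $\gamma(t)$ on $\p D$, consider
\[
\frac{\d u}{\d t}=v(z),\qquad \frac{\d\gamma}{\d t}=-\gamma\,U_z,\qquad z=\sigma_i\big(u,\,c^i(t),\,\phi^{-1}A_i(t)\,\phi\big).
\]
Here $U_z$ is the matrix of $\nabla_z$ in the frame $G$, which lies in the Lie algebra of $\mathcal G$. The matrix $\phi$ is the $W$-block of $\Phi_+(c^i(t))$, obtained by factorising $\gamma$. This is a holomorphic ODE on a Banach manifold, so it has a solution with $u(0)=u_0$, $\gamma(0)=I$. The curve $z(t)$ is a simple wave.

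By integrability, the $n$ simple waves so obtained are the axis data of a reduction. The equation for $\gamma$ says that $\gamma G$ is parallel, so on each axis $\gamma$ is the function used in Lemma~\ref{lem-frame}. Hence the solution of \eqref{chiral} given by (a) has the prescribed axis data. Equations \eqref{chiral} determine all Taylor coefficients from these data, so it is the given solution.

(c) The coefficients $B_{ij}$ are known from \eqref{pq}, so \eqref{hat} is linear in the remaining components of $\hat p_i$, $\hat q_i$. Let $\mathcal P$ be the space of $\C^r$-valued polynomials of degree at most $K$. Equation \eqref{frame} can be written as
\[
\p_i\Omega=\Delta_i\Omega+b_i\,\xi^i,\qquad
\Delta_iy=\hat A_i\,\frac{y(\lambda)-y(c^i)}{\lambda-c^i},\qquad
b_i=a_i(\Omega)+\frac{\hat p_i}{\lambda-c^i}.
\]
The column $b_i$ has no finite pole and is $O(\lambda^K)$, so $b_i\in\mathcal P$.

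The linear system $\p_iY=\Delta_iY$, $Y(0)=I$, has a solution $Y(R)\in\operatorname{End}\mathcal P$: take $Yy$ to be the polynomial part of $\Phi_-y$ at infinity. Define $\eta_i\in\mathcal P^*$ by $\eta_i(y)=\hat q_i\,(Yy)(c^i)$. Then \eqref{hat} gives $\p_j\eta_i=B_{ij}\eta_j$. With $\Theta=Y^{-1}\Omega$ and $h_i=Y^{-1}b_i$ we obtain
\begin{equation}\label{beta}
\p_i\Theta=h_i\xi^i,\qquad \xi^i=\eta_i\Theta,\qquad \p_j\xi^i=\beta_{ij}\xi^j,\qquad\beta_{ij}:=B_{ij}+\eta_ih_j .
\end{equation}
Since $\xi^i$ and $\xi^j$ are independent, $\p_j\p_i\Theta=\p_i\p_j\Theta$ implies $\p_jh_i=\beta_{ji}h_j$.

The system $\p_iT=-Th_i\eta_i$, $T(0)=I$, is compatible, because it gives
\[
\p_j(Th_i\eta_i)=T\,(B_{ji}h_j\eta_i+B_{ij}h_i\eta_j),
\]
which is symmetric in $i,j$. By \eqref{beta}, $T\Theta$ is constant. In terms of $H_i=Th_i$ we arrive at
\[
\p_jH_i=B_{ji}H_j,\qquad T=I-\int_0^R\sum_iH_i\,\eta_i\,\d R^i,\qquad
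\Omega=YT^{-1}\Omega_0,\qquad \xi^i=\eta_iT^{-1}\Omega_0 .
\]
The values of $\hat p_i$, $\hat q_i$, $H_i$ on the $R^i$-axis are determined by the simple wave on that axis and a choice of scale for $\xi^i$. This proves (c).
\end{proof}

\subsection{Equations of heavenly type}

We now drop the assumption of linear degeneracy. Suppose instead that $Z_u$ is a Zariski open part of the bundle of kernels of $\sum\xi_\alpha V^\alpha(u)$ over a quadric $Q(u;\xi,\xi)=0$ of rank four. The dimension $d\ge4$ is arbitrary.

\begin{theorem}\label{thm-four}
If such a system is integrable, then the conclusions of Theorem~\ref{thm-main} hold with $r=d-2$, after adjoining a potential with values in $PGL_2(\C)$.
\end{theorem}

\begin{proof}
The quadric has two rulings by subspaces of codimension two. A covector $\xi$ on it, outside the vertex $\ker Q$, lies in one subspace $\Lambda^\pm(\xi)$ of each ruling. Put $\dot Q_z=\p_vQ$.

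\emph{Step 1: for one of the two signs, $\dot Q_z$ vanishes on $\Lambda^\pm(\xi)$ for all $z$.} Normalise one component of each $\xi^i$ to $1$. Differentiating $Q(\xi^i,\xi^i)=0$ and using \eqref{GT}, we find
\[
\p_j\xi^i=\Gamma_{ij}(\xi^j-\xi^i),\qquad\Gamma_{ij}=-\frac{\dot Q_j(\xi^i,\xi^i)}{2Q(\xi^i,\xi^j)} .
\]
On a generic three-component reduction, $\p_k\p_j\xi^i=\p_j\p_k\xi^i$ gives
\[
\p_k\Gamma_{ij}=\Gamma_{ij}\Gamma_{jk}+\Gamma_{ik}\Gamma_{kj}-\Gamma_{ij}\Gamma_{ik}.
\]
Fix the simple waves with indices $j,k$ and vary the third. By uniqueness, the restriction of $z_j,z_k$ to $R^i=0$ does not change. So at $R=0$ the last relation is a rational identity in $\zeta=\xi^i$ on the quadric. Multiply it by $Q(\zeta,\xi^j)^2$ and restrict to $\Lambda^+(\xi^j)$, where $Q(\zeta,\xi^j)=0$. This yields
\[
\dot Q_j(\zeta,\zeta)\,\Big(\dot Q_k(\zeta,\xi^j)-\frac{\dot Q_k(\zeta,\zeta)}{2Q(\zeta,\xi^k)}\,Q(\xi^j,\xi^k)+\Gamma_{jk}\,Q(\zeta,\xi^k)\Big)=0 .
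\]
If the claim fails for the sign $+$, the second factor vanishes for generic $z_j$, $z_k$. Clear its denominator and restrict to $\Lambda^+(\xi^j)\cap\Lambda^-(\xi^k)$, where $Q(\zeta,\xi^k)=0$. We get $\dot Q_k(\zeta,\zeta)=0$ there. As $\xi^j$ varies, these intersections fill a dense part of $\Lambda^-(\xi^k)$. So the claim holds for the sign $-$. After relabelling, we assume it holds for that sign.

\emph{Step 2: the Lax condition.} Let $E_\lambda(u)$ parametrise the ruling $\Lambda^+$. On $E_\lambda$ consider the bilinear forms
\[
\varphi(s,s')=Q(\p_vs,s'),\qquad\psi(s,s')=Q(\p_\lambda s,s').
\]
Both vanish for $s'\in\ker Q$. Differentiating $Q(s,s')=0$ shows that $\varphi(s,s')+\varphi(s',s)=-\dot Q_z(s,s')$ and that $\psi$ is skew. Moreover, $\psi$ is nondegenerate on the plane $E_\lambda/\ker Q$, because the ruling is an embedded curve in the Grassmannian.

Write $E_\lambda\cap\Lambda^-(\xi)=\ker Q+\C s_\lambda$. This hyperplane of $E_\lambda$ is the kernel of $\psi(\cdot,s_\lambda)$, and by Step~1 $\varphi(\cdot,s_\lambda)$ vanishes on it. So $(\varphi+\tau_z\psi)(\cdot,s_\lambda)=0$ for a unique $\tau_z(\lambda)$, and $\tau_z\p_\lambda$ is a holomorphic vector field on all of $\mathbb P^1$. For $\xi\notin E_\lambda$, the $Q$-orthogonal complement of $s_\lambda$ is $E_\lambda+\C\xi$. Hence
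\begin{equation}\label{tau}
(\p_v+\tau_z\p_\lambda)\,s\in E_\lambda+\C\xi .
\end{equation}
Condition (L2) holds on a dense open part of $Z$, with $\Pi_z$ the tangent hyperplane of the quadric.

\emph{Step 3: removing $\tau_z$.} With \eqref{tau} in place of (L1), the first argument in Lemma~\ref{lem-flat} gives $\p_ic^k=\tau_i(c^k)$ for $i\ne k$. So the commutator of $\p_i+\tau_i\p_\lambda$ and $\p_j+\tau_j\p_\lambda$ vanishes at $\lambda=c^k$ for $k\neq i,j$. At any point of a generic two-component reduction we can add a third wave with generic $c^k$. The commutator therefore vanishes identically.

Consequently, the equations $\p_ig=\tau_i\circ g$ for a M\"obius transformation $g(R)$ are compatible on every generic reduction. Replace $M$ by $M\times PGL_2(\C)$, the vector $v$ by $(v,\tau_z\circ g)$, and $E_\lambda(u)$ by $E_{g(\lambda)}(u)$. The new family of waves is integrable and satisfies (L1) and (L2). The proof of Theorem~\ref{thm-main} used system \eqref{sys} only through its family of waves, so it applies.
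\end{proof}

The next statement explains why the same system \eqref{heav} keeps appearing in four dimensions.

\begin{corollary}
Consider an integrable equation $F(\theta_{\alpha\beta})=0$ or $\sum f^{\alpha\beta}(\nabla\theta)\,\theta_{\alpha\beta}=0$ for a function $\theta$ of four variables, with nondegenerate symbol. Its Gibbons--Tsarev equations are either solved by linear equations and quadratures, or reduce, up to linear equations and quadratures, to \eqref{heav}.
\end{corollary}

\begin{proof}
In quasilinear form, $u$ is the Hessian or the gradient of $\theta$, and $v$ is a multiple of $\xi\otimes\xi$ or of $\xi$. Theorem~\ref{thm-four} applies with $r=2$. We have $\dim Z_{u,c}=2$, while $\dim\cO=3$ for $\fgl_2$. So the type is trivial, $\fgl_1$ or $\fsl_2$.

It remains to find $u$ once the $\xi^i$ are known. Write $\p_iu=\chi_i\,\xi^i\otimes\xi^i$ or $\p_iu=\chi_i\,\xi^i$. By \eqref{beta}, compatibility gives the linear equations $\p_j\chi_i=0$ or $\p_j\chi_i=\beta_{ji}\chi_j$, respectively.
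\end{proof}

\subsection{Hyper-Hermitian and hyper-K\"ahler equations}

Every type with $N\ge2$ occurs. Let $u$ be a $\fg$-valued function of $x,y\in\C^N$, and require the Pfaffian system $\Omega=\d y+(\lambda+u)\,\d x$ to be Frobenius integrable for all $\lambda$. This means that the expressions
\begin{equation}\label{hyper}
\p_{y^\alpha}u^\gamma_\beta\qquad\text{and}\qquad
\p_{x^\alpha}u^\gamma_\beta-\sum_\epsilon u^\epsilon_\alpha\,\p_{y^\epsilon}u^\gamma_\beta
\end{equation}
are symmetric in $\alpha,\beta$. For $\fgl_N$ these are the first flows of the general hierarchy in \cite{BP}. For $\fgl_2$ they are Dunajski's hyper-Hermitian equations \cite{D}, for $\fsp_N$ they are Takasaki's hyper-K\"ahler equations \cite{T}, and for $\fsl_2$ they give the second heavenly equation.

By \eqref{hyper}, the waves whose covector has a nonzero $\d y$-part are $v=pq\in\cO$, $\xi=q\,\Omega(c)$. We have $\p_v\Omega=pq\,(\Omega(\lambda)-\Omega(c))/(\lambda-c)$, so the residue is $pq$ and the type is $\fg$.

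Put $\p_iu=A_i=p_iq_i$. For independent $q_i$, $q_j$, the second condition in \eqref{GT} becomes $\p_jc^i=0$ and $\p_jq_i\equiv B_{ij}q_j$ modulo $q_i$. Together with $\p_jA_i=\p_iA_j$, this is \eqref{chiral}. In these examples the \emph{entire} Gibbons--Tsarev system is thus the Euler--Lagrange system of $\cL_\fg$, with $u$ as a potential.

For $\fgl_2$, the entry $w=u^1_2$ satisfies the Veronese web equations and
\begin{equation}\label{deformed}
2w_{ijk}=\sum_{\mathrm{cyc}}\Big(\frac{w_{ij}w_{ik}}{w_i}-\frac{\kappa_i^2\,w_jw_k}{(c^i-c^j)(c^i-c^k)\,w_i}\Big),\qquad\kappa_i(R^i)=\tr A_i ;
\end{equation}
see Appendix~\ref{app-2}. For constant $\kappa_i$, these are the variational equations of the deformed multiforms in \cite[Sections 2.1, 2.2]{FV}, with $n^i=\kappa_i^2$ and $\varepsilon=0$. Those multiforms were built there from conservation laws. We now see that they also govern hydrodynamic reductions, namely those of the hyper-Hermitian equations. The case $c^i=R^i$ goes back to \cite{NHJ,LN}, and its relation to the Ernst and self-dual Yang--Mills equations to \cite{TTX}.

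\begin{remark}
The linearisable types are not confined to three dimensions. For the system $a_t=b_x$, $b_z=a_y+ab_x-ba_x$, the space $E_\lambda$ is spanned by $\d x+(\lambda+a)\,\d z+b\,\d y$ and $\d t+\lambda\,\d y$. The second form does not depend on the fields, so every residue annihilates it and $N\le1$. This accounts for the linear description of the reductions found in \cite[Example 4]{FK}.
\end{remark}

\section{Concluding remarks}

\begin{itemize}
\item In Theorem~\ref{thm-main} the multiform governs the nonlinear part of the Gibbons--Tsarev system. We do not claim that the remaining linear equations are variational. This is also the sense in which \cite{FV} treats the first and the six-dimensional heavenly equations.

\item Outside the class of Theorem~\ref{thm-four}, we have assumed a Lax representation over $\mathbb P^1$. We have not derived it from linear degeneracy of the characteristic speeds. Lemma~\ref{lem-flat} does not depend on the genus of the spectral curve, but Lemma~\ref{lem-frame} does, and curves of positive genus are not treated here.

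\item Theorem~\ref{thm-inv} concerns determined systems. It would be useful to have an analogue for conserved 2-forms of hierarchies in more than three variables.
\end{itemize}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\addcontentsline{toc}{section}{Appendix}

\subsection{The multiform (\ref{L}) and its Euler--Lagrange equations}\label{app-L}

\begin{proof}[Proof of Proposition \ref{prop-L}]
Put $U_{ij}=A_j/(c^i-c^j)$ and
\[
P_{ij}=\p_jp_i-U_{ij}p_i,\qquad P^*_{ij}=\p_jq_i+q_iU_{ij},
\]
so that \eqref{pq} reads $P_{ij}=P^*_{ij}=0$. Since $c^i$ and $c^j$ do not depend on $R^k$, the coefficient of $\d R^i\wedge\d R^j\wedge\d R^k$ in $\d\cL_\fg$ is
\[
\sum_{\mathrm{cyc}}\Big(\p_kq_i\,\p_jp_i-\p_jq_i\,\p_kp_i-\tr(U_{ij}\,\p_kA_i)+\tr(U_{ik}\,\p_jA_i)\Big).
\]
The summand equals $P^*_{ik}P_{ij}-P^*_{ij}P_{ik}-\tr(A_i[U_{ij},U_{ik}])$. The trace terms cancel, because $\tr(A_i[A_j,A_k])$ is cyclically invariant and $\sum_{\mathrm{cyc}}(c^i-c^j)^{-1}(c^i-c^k)^{-1}=0$. The coefficient is therefore
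\begin{equation}\label{dz}
\sum_{\mathrm{cyc}}\big(P^*_{ik}P_{ij}-P^*_{ij}P_{ik}\big).
\end{equation}

Each summand in \eqref{dz} is the form $\d q\wedge\d p$ evaluated on $(P_{ik},P^*_{ik})$ and $(P_{ij},P^*_{ij})$. These vectors are tangent to the constraint imposed on $(p_i,q_i)$, since $U_{ij},U_{ik}\in\fg$. The form is nondegenerate on the space of pairs for $\fgl_N$ and for $\fsp_N$. On $qp=0$ its kernel is the direction of rescaling, so it is nondegenerate on the quotient used for $\fsl_N$.

Differentiating \eqref{dz} with respect to $(\p_kp_i,\p_kq_i)$ now shows that \eqref{EL} implies $(P_{ij},P^*_{ij})=0$, modulo rescaling for $\fsl_N$. Conversely, \eqref{dz} has a double zero on these equations, so they imply \eqref{EL}.

Finally, \eqref{pq} gives $\p_kB_{ij}=B_{ik}B_{kj}$ for distinct $i,j,k$. So $\p_k\p_jq_i=B_{ik}B_{kj}q_j+B_{ij}B_{jk}q_k$ is symmetric in $j,k$, and likewise for $p_i$. By Darboux's theorem \cite{Da}, a system of this form whose mixed derivatives agree has a unique solution with given axis data. The constraints are preserved, by the tangency noted above.
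\end{proof}

\subsection{The case $N=2$ and Veronese webs}\label{app-2}

System \eqref{chiral} gives $\p_jA_i=\p_iA_j$. So the $(1,2)$ entries of the $A_i$ are the derivatives $w_i$ of a function $w$, and after a constant conjugation we may assume $w_i\ne0$. Write
\[
A_i=\frac{\kappa_i}{2}\,I+\begin{pmatrix}-\mu^iw_i&w_i\\[2pt]\dfrac{\kappa_i^2}{4w_i}-(\mu^i)^2w_i&\mu^iw_i\end{pmatrix}.
\]
The trace and the first row of \eqref{chiral} give $\p_j\kappa_i=0$ and
\[
w_{ij}=2\,\frac{\mu^j-\mu^i}{c^j-c^i}\,w_iw_j,\qquad
(c^j-c^i)\,\mu^i_j=(\mu^j-\mu^i)^2w_j+\frac{\kappa_i^2w_j}{4w_i^2}-\frac{\kappa_j^2}{4w_j}.
\]
The remaining entry follows from $\det A_i=0$. For $\kappa_i=0$ this is \eqref{heav}.

In general, the first equation implies the Veronese web equations $\sum_{\mathrm{cyc}}(c^i-c^j)\,w_kw_{ij}=0$. With $\sigma_{ij}=(\mu^j-\mu^i)/(c^j-c^i)$, the second implies
\[
\p_k\sigma_{ij}=w_k\Big(\sigma_{ik}\sigma_{jk}-\sigma_{ij}\sigma_{ik}-\sigma_{ij}\sigma_{jk}-\sum_{\mathrm{cyc}}\frac{\kappa_i^2}{4(c^i-c^j)(c^i-c^k)\,w_i^2}\Big).
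\]
Differentiating $w_{ij}=2\sigma_{ij}w_iw_j$ with respect to $R^k$ then gives \eqref{deformed}.

\end{document}
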